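\documentclass[10pt,conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Division algebra codes approach MIMO block fading capacity without class field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luzzi and Vehkalahti proved that lattice codes from orders in division algebras come within a constant gap of the capacity of the Rayleigh block fading MIMO channel, under maximum likelihood decoding as well as naive lattice decoding. Their proof relies on infinite class field towers and on division algebras with prescribed ramification. This note gives a short proof that needs neither. We write down a cyclic algebra over a field generated by radicals, and observe that all the lattices between two particular orders are again orders. A union bound over these finitely many lattices completes the argument. The resulting rates are strictly higher, and the gap to capacity tends to zero at high signal-to-noise ratio.
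\end{abstract}

\section{Introduction}
The Rayleigh fading multiple-input multiple-output (MIMO) channel with $n$ antennas at each end and power $P$ has ergodic capacity $C=\mathbb{E}\log\det(I+\frac Pn HH^\dagger)$ \cite{Tel}. For large $P$ this is close to
$$
R^*=\mathbb{E}\log\det\Big(\frac Pn HH^\dagger\Big).
$$
Confirming a conjecture of Lu \cite{Lu}, Luzzi and Vehkalahti \cite{LV15} proved that there are orders in division algebras of degree $n$ whose multiblock codes support every rate
\begin{equation}\label{LVrate}
R<R^*-n\log\frac{2n\,6^{1-1/n}\,G}{\pi e},\qquad G\approx 92.368,
\end{equation}
with maximum likelihood (ML) decoding and with naive lattice decoding. We give an elementary proof of this existence theorem, and obtain it for every $R<R^*$.

The simplest earlier proof known to us is in the journal version \cite{LV17}, which replaces the Chernoff estimates of \cite{LV15} by the law of large numbers and improves the constant. Almost all of the difficulty then lies in constructing the orders. This takes an infinite class field tower \cite{Martinet}, the existence theorem for division algebras with given local invariants, and the discriminant formula for maximal orders \cite{VHLR}. The tower is hard to avoid in that approach, because the required volume bound forces the centers to have bounded root discriminant.

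Our proof uses none of these results. If $\Lambda_0$ is an order and $p$ is a prime, then every additive group between $\Z+p^2\Lambda_0$ and $\Z+p\Lambda_0$ is an order. Brakenhoff used this fact to count subrings of number fields \cite[Lemma 5.10]{Brak} (see also \cite[Lemma 2.1]{Isham}). It allows us to run Loeliger's averaging argument \cite{Loeliger} without leaving the class of orders. The one obstacle is that every order contains the short vector $1$. This vector is harmless if the covering radius of $\Lambda_0$ grows slowly enough, and a center generated by a few radicals ensures that it does. Apart from textbook algebra and number theory, we quote only Banaszczyk's transference inequality for general lattices.

Random constellations and lattices for fading channels have been studied in \cite{Vituri,CLB,HN}. In particular, Campello, Ling and Belfiore \cite{CLB} reach capacity with algebraic versions of Construction A. The lattices in those works need not be closed under multiplication. Our contribution is to make averaging produce orders in division algebras.

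We point out that the result in \cite{LV15} is phrased for the particular orders built there, and that ours are different orders. To cover that wording too, Section \ref{original} derives \eqref{LVrate} for the original lattices in a few lines, by the argument of \cite{LV17}.

\section{Preliminaries}

\subsection{Channel model}
We use the $(n,n,k)$-multiblock channel of \cite{LV15}. A codeword $X=(X_1,\dots,X_k)\in M_{n\times nk}(\C)$ consists of $k$ square blocks, and the receiver observes
$$
Y=HX+W,\qquad HX:=(H_1X_1,\dots,H_kX_k).
$$
All entries of $H_1,\dots,H_k\in M_n(\C)$ and of $W$ are independent circular complex Gaussians of unit variance. The receiver knows $H$. A finite code $\mathcal C$ has rate $\frac1{nk}\log|\mathcal C|$, and each codeword must satisfy $\norm X^2\le Pnk$. Here $\log$ is binary and $\norm{\cdot}$ is the Frobenius norm. We put $N=n^2k$, keep $n$ fixed, and let $k$ grow.

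By Gram--Schmidt, $|\det H_1|^2$ is a product of independent Gamma variables of shapes $1,\dots,n$. Hence $\ln|\det H_1|^2$ has finite variance and mean
$$
\mu=\sum_{j=1}^n\frac{\Gamma'(j)}{\Gamma(j)},\qquad\text{so that}\quad R^*=n\log\Big(\frac Pn e^{\mu/n}\Big).
$$

\begin{definition}
Let $\epsilon=k^{-1/32}$ and $r=(1+\epsilon)\sqrt N$. The noise is \emph{typical} if $\norm W\le r$. The fading is \emph{typical} if
$$
\prod_{i=1}^k|\det H_i|^2\ge e^{(\mu-\epsilon)k}
\quad\text{and}\quad \max_i\norm{H_i}\le 1/\epsilon .
$$
\end{definition}

Both are typical with probability tending to $1$. Indeed, by Chebyshev's inequality the first two conditions fail with probability $O(1/(\epsilon^2k))$. By a union bound over the entries, the last one fails with probability at most $Ne^{-1/(n\epsilon)^2}$.

\subsection{Lattices and spherical shaping}
All lattices have full rank. We write $\Vol(L)$ for the volume of a fundamental parallelotope of $L$, and $\cov(L)$ for its \emph{covering radius}, the largest distance from a point of the space to $L$. A ball of radius $t$ in $M_{n\times nk}(\C)$ has volume $v(t)=\pi^Nt^{2N}/N!$. Such a ball contains at most
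\begin{equation}\label{count}
v\big(t+\cov(L)\big)/\Vol(L)
\end{equation}
points of $L$, since their Voronoi cells lie in the concentric ball of radius $t+\cov(L)$.

A \emph{spherical code} from $L$ consists of the points of a translate $X_0+L$ that satisfy the power constraint. Its size, averaged over $X_0$ in a fundamental parallelotope, is $v(\sqrt{Pnk})/\Vol(L)$. We can therefore choose $X_0$ so that
\begin{equation}\label{shaping}
|\mathcal C|\ge v(\sqrt{Pnk})/\Vol(L).
\end{equation}

The ML decoder minimizes $\norm{Y-HX}$ over $\mathcal C$, and the naive lattice decoder minimizes it over $X_0+L$. Say that a nonzero $X$ \emph{causes an error} if
$$
\norm{W-HX}\le\norm W,
$$
and let $P_e(L)$ be the probability that some point of $L$ causes an error. For either decoder and any transmitted codeword, the error probability is at most $P_e(L)$.

When the noise is typical, only points with $\norm{HX}\le 2r$ can cause an error. For fixed $H$ and $X$, the Gaussian tail bound shows that $X$ causes an error with probability at most $e^{-\norm{HX}^2/4}$.

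\subsection{Minimum determinant}
Let $\det_{\min}(L)$ be the infimum of $\prod_i|\det X_i|$ over nonzero $X\in L$. Suppose that $\det_{\min}(L)\ge1$ and that the fading is typical. As in \cite{LV15,LV17}, we apply the arithmetic-geometric mean inequality to the $nk$ squared singular values of the blocks $H_iX_i$. For nonzero $X\in L$ it gives
\begin{equation}\label{amgm}
\norm{HX}^2\ge nk\prod_{i=1}^k|\det(H_iX_i)|^{\frac2{nk}}\ge nk\,e^{(\mu-\epsilon)/n}.
\end{equation}

\section{Lattices from division algebras}\label{algebras}
Fix a prime $q\equiv1\pmod{4n}$ and an integer $\gamma$ that is a primitive root modulo $q$. Let $F\subset\C$ be the subfield of degree $n$ of the cyclotomic field $\Q(\zeta_q)$, and let $\sigma$ generate its Galois group. Since $q$ is totally ramified in $F$, the algebra $\widehat F=F\otimes\Q_q$ is a local field with residue field $\F_q$.

Let $K$ be a totally complex field of degree $2k$ that embeds in $\Q_q$. Then $E=F\otimes K$ is a subfield of $\widehat F$, cyclic of degree $n$ over $K$. We form the cyclic algebra
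$$
\D=E\oplus uE\oplus\cdots\oplus u^{n-1}E,
$$
where $u^n=\gamma$ and $xu=u\sigma(x)$ for $x\in E$. It has center $K$ and degree $n$. The following local argument is classical.

\begin{lemma}\label{division}
$\D$ is a division algebra.
\end{lemma}
\begin{IEEEproof}
It is enough to show that the larger algebra $\bigoplus_ju^j\widehat F$ has no zero divisors. Let $\widehat\OO$ be the valuation ring of $\widehat F$, let $\varpi$ be a uniformizer, and put $S=\bigoplus_ju^j\widehat\OO$. Then $\varpi S=S\varpi$ and
$$
S/\varpi S\cong\F_q[T]/(T^n-\gamma).
$$
The Frobenius map multiplies a root of $T^n-\gamma$ by the element $\gamma^{(q-1)/n}\in\F_q^*$, which has order $n$. So the polynomial is irreducible and $S/\varpi S$ is a field. Given nonzero $x$ and $y$, multiply $x$ on the left and $y$ on the right by powers of $\varpi$ so that both lie in $S\setminus\varpi S$. Their product is then nonzero modulo $\varpi S$, and so $xy\ne0$.
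\end{IEEEproof}

An \emph{order} of $\D$ means, as in \cite{LV15}, a $\Z$-order: a subring with $1$ that is finitely generated as a group and spans $\D$ over $\Q$. Fix a $\Z$-basis $b_1,\dots,b_{n^2}$ of the ring $\bigoplus_ju^j\OO_F$, independently of $K$. Then
$$
\Lambda_0=\OO_Kb_1\oplus\cdots\oplus\OO_Kb_{n^2}
$$
is an order.

Orders become lattices through the usual multiblock embedding. Let $\rho(x)\in M_n(E)$ be the matrix of left multiplication by $x$ on the right $E$-space $\D$, in the basis $1,u,\dots,u^{n-1}$. Choose embeddings $\tau_1,\dots,\tau_k:K\to\C$, one from each conjugate pair, and extend them to $E$ by the identity on $F$. Define
$$
\psi(x)=\big(\tau_1(\rho(x)),\dots,\tau_k(\rho(x))\big)\in M_{n\times nk}(\C).
$$
We also write $\tau=(\tau_1,\dots,\tau_k):K\to\C^k$.

\begin{lemma}\label{lattice}
$\psi(\Lambda_0)$ is a lattice with $\det_{\min}(\psi(\Lambda_0))=1$ and
$$
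\cov(\psi(\Lambda_0))\le c_0\cov(\tau(\OO_K)),
$$
where $c_0$ does not depend on $K$.
\end{lemma}
\begin{IEEEproof}
The matrices $B_j=\rho(b_j)\in M_n(F)$ form a $\C$-basis of $M_n(\C)$, because the $b_j$ are a basis of a central simple $\Q$-algebra of dimension $n^2$. For $x=\sum_jx_jb_j$, the $i$-th block of $\psi(x)$ is $\sum_j\tau_i(x_j)B_j$. So $\psi(\Lambda_0)$ is a lattice, and approximating each of the $n^2$ coordinate vectors separately gives the covering bound with $c_0=\sum_j\norm{B_j}$.

If $x\in\Lambda_0$, the reduced norm $\det\rho(x)$ lies in $K$ and is an algebraic integer. By Lemma \ref{division} it is nonzero when $x\neq0$. The blocks of $X=\psi(x)$ then satisfy $\prod_i|\det X_i|^2=N_{K/\Q}(\det\rho(x))\ge1$, with equality for $x=1$.
\end{IEEEproof}

\section{Elementary families of division algebra codes}

\subsection{Number fields with small covering radius}
We use two known inequalities.

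\begin{theorem}[{Dedekind--Hensel \cite[III, (2.6)]{Neukirch}}]\label{DH}
A prime ideal $\mathfrak P$ of a number field, with ramification index $e$ over $\Q$, occurs in the different with exponent at most $e-1+\mathrm{ord}_{\mathfrak P}(e)$.
\end{theorem}

\begin{theorem}[{Banaszczyk \cite[Theorem 2.2]{Ban}}]\label{transference}
Let $L\subset\R^d$ be a lattice, and let $\lambda$ be the length of a shortest nonzero vector of its dual. Then $\cov(L)\le d/(2\lambda)$.
\end{theorem}

Fix distinct odd primes $a_1,\dots,a_{16}$ other than $q$. For each prime $\ell>\max(q,a_1,\dots,a_{16})$, put
$$
K_\ell=\Q\big(\sqrt{-1},\,a_1^{1/\ell},\dots,a_{16}^{1/\ell}\big),\qquad m=2\ell a_1\cdots a_{16}.
$$
Each radical multiplies the degree by $\ell$, but $\ell$-adically one radical accounts for all of them. This keeps the different small. The passage from there to the covering radius follows Bayer-Fluckiger \cite{Bayer}.

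\begin{proposition}\label{fields}
The field $K=K_\ell$ is totally complex of degree $2k$ with $k=\ell^{16}$. It embeds in $\Q_q$, and
$$
\cov(\tau(\OO_K))\le m^2\sqrt k/2.
$$
\end{proposition}
\begin{IEEEproof}
Only $\ell$ and $a_j$ can ramify in $\Q(a_j^{1/\ell})$. Hence $a_j$ is unramified in the field generated by $\sqrt{-1}$ and the preceding radicals, and $T^\ell-a_j$ is Eisenstein over that field. This gives the degree. The polynomials $T^2+1$ and $T^\ell-a_j$ have simple roots modulo $q$, because $q\equiv1\pmod4$ and $\ell>q$. They therefore have roots in $\Q_q$, and so $K$ embeds in $\Q_q$.

Let $\mathfrak P$ be a ramified prime of $K$, with ramification index $e$. It lies above a prime divisor $w$ of $m$. We claim that $w^2\nmid e$.
\begin{itemize}
\item Suppose $w\ne\ell$. Then $w$ is unramified in $\Q(\zeta_\ell)$, and $K(\zeta_\ell)/\Q(\zeta_\ell)$ is Galois of degree dividing $2\ell^{16}$. So $e\mid2\ell^{16}$.
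\item Suppose $w=\ell$. The group $\Z_\ell^*$ modulo $\ell$-th powers is generated by $1+\ell$. Hence the completion $K_{\mathfrak P}$ embeds in $\Q_\ell(\sqrt{-1},\zeta_\ell,(1+\ell)^{1/\ell})$, and $e\mid2(\ell-1)\ell$.
\end{itemize}
This proves the claim. By Theorem \ref{DH}, the exponent of $\mathfrak P$ in the different $\mathfrak d$ is less than $2e$. Thus $\mathfrak d^{-1}\subseteq m^{-2}\OO_K$.

Since $\mathrm{Tr}_{K/\Q}(xy)=2\,\mathrm{Re}\sum_i\tau_i(x)\tau_i(y)$, the dual of $\tau(\OO_K)$ is $2\,\overline{\tau(\mathfrak d^{-1})}$. Every nonzero $y\in\OO_K$ satisfies $\norm{\tau(y)}^2\ge kN_{K/\Q}(y)^{1/k}\ge k$. So Theorem \ref{transference} applies with $d=2k$ and $\lambda\ge2\sqrt k/m^2$.
\end{IEEEproof}

From now on $\D$ and $\Lambda_0$ are the algebra and the order of Section \ref{algebras} with center $K_\ell$. By Lemma \ref{lattice} and Proposition \ref{fields}, there is a constant $c$ independent of $\ell$ such that
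\begin{equation}\label{cov}
\cov(\psi(\Lambda_0))\le c\,\ell^2\sqrt k .
\end{equation}

\subsection{Orders from linear codes}
By Bertrand's postulate there is a prime $p$ with $\ell^4\le p\le2\ell^4$. Put
$$
\Lambda_1=\Z+p\Lambda_0,\qquad\Lambda_2=\Z+p^2\Lambda_0 .
$$
Brakenhoff's observation \cite{Brak} does not require commutativity.

\begin{lemma}\label{orders}
Every additive group $\Lambda$ with $\Lambda_2\subseteq\Lambda\subseteq\Lambda_1$ is an order of $\D$.
\end{lemma}
\begin{IEEEproof}
Only closure under multiplication needs checking. Let $x=a+py$ and $x'=a'+py'$ belong to $\Lambda$, with $a,a'\in\Z$ and $y,y'\in\Lambda_0$. Then $xx'=a'x+ax'-aa'+p^2yy'\in\Lambda$.
\end{IEEEproof}

The quotient $\Lambda_1/\Lambda_2$ is a finite vector space over $\F_p$. A linear map $\phi:\Lambda_1/\Lambda_2\to\F_p^s$ therefore defines an order
$$
\Lambda_\phi=\{x\in\Lambda_1:\phi(x+\Lambda_2)=0\}
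$$
of index at most $p^s$ in $\Lambda_1$. If $\phi$ is chosen uniformly, then each $x\in\Lambda_1\setminus\Lambda_2$ belongs to $\Lambda_\phi$ with probability $p^{-s}$.

\section{Achieving constant gap}

\subsection{The codes for the $(n,n,k)$-multiblock channel}
We can now state the main result.

\begin{theorem}\label{main}
Let $n\ge1$. For each large prime $\ell$ there is an order $\Lambda$ in a division algebra of degree $n$, with totally complex center of degree $2k=2\ell^{16}$, such that the following holds. The lattice $\psi(\Lambda)$ has minimum determinant $1$. For every $P>0$ and every
$$
R<R^*=n\log\Big(\frac Pn e^{\mu/n}\Big),
$$
spherical codes from a scaled copy of $\psi(\Lambda)$ have rate at least $R$ when $k$ is large. Their error probability tends to $0$ as $k\to\infty$, under both ML and naive lattice decoding.
\end{theorem}

\begin{remark}
This range of rates contains \eqref{LVrate}, and the orders do not depend on $P$ or $R$. The difference
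$$
C-R^*=\mathbb{E}\log\det\Big(I+\frac nP(H_1H_1^\dagger)^{-1}\Big)
$$
is finite and decreases to $0$ as $P\to\infty$. Since $C$ is bounded for $P\le1$, the gap $C-\max(R^*,0)$ is bounded over all $P$.
\end{remark}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Throughout, $\ell$ is large. Note that $\sqrt k=\ell^8$ and $\epsilon=\ell^{-1/2}$. Put $\alpha=\ell^{-7}$, and write $L_0,L_1,L_2,L_\phi$ for the images of $\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_\phi$ under $\alpha\psi$. Fix a typical fading $H$.

We first treat the points of $L_2$, which lie in every $L_\phi$. By \eqref{amgm} and Lemma \ref{lattice}, each nonzero $X\in L_0$ satisfies
$$
\norm{HX}\ge g\alpha\sqrt k=g\ell,\qquad\text{where } g^2=ne^{(\mu-1)/n}.
$$
So two distinct points of a coset of $p^2L_0$ are received at distance at least $p^2g\ell\ge g\ell\sqrt k>4r$. Each coset thus has at most one point with $\norm{HX}\le2r$, and $L_2$ is a union of at most $p^2$ such cosets. The probability that the noise is typical and some point of $L_2$ causes an error is therefore at most
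\begin{equation}\label{first}
p^2e^{-g^2\ell^2/4}.
\end{equation}

Next we count the other points. Since $L_1\supseteq pL_0$, the bound \eqref{cov} gives
$$
\cov(HL_1)\le\epsilon^{-1}\alpha p\,c\,\ell^2\sqrt k\le2c\epsilon\sqrt k .
$$
Put $r'=r+2c\epsilon\sqrt k=(1+o(1))\sqrt N$. The fading multiplies volumes by $\prod_i|\det H_i|^{2n}$. So by \eqref{count}, any ball of radius $r$ contains at most
$$
M=\frac{v(r')}{e^{(\mu-\epsilon)nk}\Vol(L_1)}
$$
points of $HL_1$. In particular $M\ge1$. The number $M$ does not depend on $H$, and we define the integer $s$ by $pM\le p^s<p^2M$.

Choose $\phi:\Lambda_1/\Lambda_2\to\F_p^s$ uniformly and independently of the channel. If $W$ is typical and $X$ causes an error, then $HX$ lies in the ball of radius $r$ around $W$. Hence at most $M$ points of $L_1\setminus L_2$ cause an error. The probability that $L_\phi$ contains one of them is at most $Mp^{-s}\le1/p$. Adding \eqref{first} and the probability that $H$ or $W$ is not typical, we obtain
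$$
\mathbb{E}_\phi\,P_e(L_\phi)\le\frac1p+p^2e^{-g^2\ell^2/4}+o(1)\longrightarrow0 .
$$
Take a map $\phi$ that minimizes $P_e(L_\phi)$, and put $\Lambda=\Lambda_\phi$. This is an order by Lemma \ref{orders}. Its minimum determinant is $1$ because $1\in\Lambda\subseteq\Lambda_0$.

It remains to compute the rate. We have
$$
\Vol(L_\phi)\le p^s\Vol(L_1)\le p^2v(r')\,e^{-(\mu-\epsilon)nk}.
$$
By \eqref{shaping}, some spherical code from $L_\phi$ has
$$
|\mathcal C|\ge p^{-2}\Big(\frac{Pnk}{r'^2}\Big)^{n^2k}e^{(\mu-\epsilon)nk}.
$$
Since $r'^2=(1+o(1))n^2k$ and $\log p=o(k)$, its rate is at least $R^*-o(1)$.
\end{IEEEproof}

\begin{remark}
The class field theory in \cite{LV15,LV17} gives more than the rate statement. The orders built there have asymptotically good normalized minimum determinant, which leads to exponentially small error probability and to guarantees for many other fading processes. We do not claim these additional properties for our orders.
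\end{remark}

\subsection{The codes of Luzzi and Vehkalahti}\label{original}
The lattices used in \cite{LV15} are chosen to satisfy the hypotheses of the next proposition with $A=6^{1-1/n}G/2$. For this value of $A$, its conclusion is exactly \eqref{LVrate}. The argument is that of \cite[Section IV]{LV17}, and Theorem \ref{main} does not depend on it.

\begin{proposition}
Consider a family of lattices $L\subset M_{n\times nk}(\C)$, with $k\to\infty$, such that $\det_{\min}(L)\ge1$ and $\Vol(L)\le A^{N}$. Under both decoders, spherical codes from scaled copies of these lattices achieve every rate
$$
R<R^*-n\log\frac{4nA}{\pi e}.
$$
\end{proposition}
\begin{IEEEproof}
Choose $\alpha$ with $\Vol(\alpha L)=2^{-Rnk}v(\sqrt{Pnk})$, so that \eqref{shaping} gives rate at least $R$. Since $(N!)^{1/N}\sim N/e$,
$$
\liminf_{k\to\infty}\alpha^2\ge\frac{\pi eP}{nA\,2^{R/n}}>4ne^{-\mu/n}.
$$
For large $k$ and typical fading, \eqref{amgm} now gives $\norm{HX}>2r$ for all nonzero $X\in\alpha L$. So no error occurs when the fading and the noise are typical.
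\end{IEEEproof}

\end{document}
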